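# Counting and Uncrossing for Robust and Max-Min Covering

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a $k$-robust covering problem, any $k$ demands may arrive tomorrow, and anything bought after they arrive costs more than it does today. Gupta, Nagarajan and Ravi showed that a threshold rule gives an $O(\log m+\log n)$-approximation for $k$-robust set cover. Their proof rounds the dual of a linear program. We prove the same theorem by one application of the pigeonhole principle inside the usual analysis of the greedy algorithm.

We also reprove their other approximation guarantees. A short reduction removes the two-stage charging from both cut problems. Minimum cut then follows from one uncrossing inequality, and its ratio drops from 17 to 4. Multicut follows by counting, and its ratio drops from $O(\log^2 n/\log\log n)$ to $O(\log n)$, which answers a question in their paper. The same arguments handle the max-min versions.

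## 1 Introduction

Suppose we are given $m$ weighted sets on $n$ elements, and are told that some $k$ elements will have to be covered tomorrow. We may buy sets now, or wait for the elements and pay $\lambda\ge1$ times as much. The *$k$-robust set cover* problem asks us to minimize
$$(\text{cost paid today})+\lambda\cdot\max_{|D|\le k}\,(\text{cost of completing the cover of }D).$$
Its companion, *$k$-max-min set cover*, asks for the $k$ elements whose cheapest cover is most expensive.

Feige et al. [FJMM07] introduced this model and gave $O(\log m\log n)$-approximations. Gupta, Nagarajan and Ravi [GNR09] improved the ratio to $O(\log m+\log n)$, and extended their method to cut and Steiner problems. Their algorithms are very simple. The work lies in the analysis, which for set cover and cuts rounds a large dual solution to one supported on only $k$ demands. We show that this rounding can be avoided.

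### 1.1 Main Results

Write $H_n=\sum_{i\le n}1/i$ and $\lg x=\lceil\log_2x\rceil$. In graph problems, $n$ is the number of vertices.

**Theorem 1.1.** *The $k$-robust problems below have deterministic polynomial-time algorithms with the ratios in the third column. Their $k$-max-min versions can be approximated within the same ratios, with high probability for set cover and multicut and deterministically otherwise.*

| Problem | [GNR09] | This paper | Steps of [GNR09] no longer needed |
|---|---|---|---|
| Set cover | $O(\log m+\log n)$ | $2H_n+\lg m$ | LP duality, coarse costs, dual rounding, Chernoff bounds |
| Minimum cut | 17 | 4 | Gomory–Hu trees, tree packing, flow redistribution |
| Multicut | $O\big(\frac{\log^2n}{\log\log n}\big)$ | $O(\log n)$ | Gomory–Hu trees, oblivious routing, Chernoff bounds |
| Steiner forest | 10 | 9 | (their argument, shortened) |
| Steiner tree | 4.5 | 4 | (their argument, with a new threshold) |

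The set cover algorithm is that of [GNR09]:

> Fix a threshold $\tau$. Today, greedily cover every element that lies in no set of cost at most $\tau$. Tomorrow, give each uncovered arrival its cheapest set.

Here is why it works. Suppose any $k$ elements can be covered at cost $T$, and take $\tau=(\lg m)T/k$. A budget of $T$ buys fewer than $k/\lg m$ sets that cost more than $\tau$, so there are at most $2^k$ ways to spend it on such sets. If the greedy algorithm still has a set $R$ to cover, these $2^k$ choices account for all $|R|^k$ tuples from $R$. One of them must therefore cover half of $R$, and this is all that the greedy analysis needs.

Section 2 sets up notation and the reduction. Section 3 gives the full proof for set cover, which needs neither the reduction nor any outside result. Sections 4–6 treat minimum cut, multicut and Steiner forest, and Appendix A treats Steiner tree. The Steiner problems already had short proofs, and we include them for completeness.

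### 1.2 Related Work

Approximation algorithms for demand-robust covering began with Dhamdhere et al. [DGRS05]. Golovin et al. [GGR06] used thresholds when each scenario is a single demand, and Khandekar et al. [KKMS08] gave a constant ratio for $k$-robust Steiner tree. Later extensions of [GNR09] kept its rounding approach. Gupta, Nagarajan and Vazirani [GNV13] invoke its lemmas in a multistage model. El Housni and Goyal [EG18] generalize its set cover lemma to fractional covering programs, and El Housni et al. [EFG21] treat more general uncertainty sets by randomized rounding.

The ingredients of our proofs have the following sources.

- Counting tuples against a small collection of solutions is the Occam's razor argument of Blumer et al. [BEHW87]. Grandoni et al. [GGL+08] combined this count with the greedy algorithm for universal stochastic set cover. Section 3 adapts their idea, using the threshold to keep the collection small.
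- Splitting a large demand set into scenarios appears in the Steiner analyses of [KKMS08, GNR09], and it parallels boosted sampling [GPRS04]. A threshold proportional to $\mathsf{Opt}/(\lambda k)$ appears in [GNV13]. We perform this split once, for all covering problems.
- For three terminals, the inequality of Lemma 4.2 is the monogamy inequality of Hayden et al. [HHM13]. Checking such inequalities edge by edge is standard; see [BNO+15].
- Describing a cut by the few edges it shares with a tree is due to Karger [K00]. Fung et al. [FHHP11] count cuts by their effect on highly connected edges. Section 5 applies these ideas to multicuts.

## 2 Notation and Definitions

**Covering problems.** An instance has items with costs $c\ge0$ and a list of demands. Each demand is satisfied by a nonempty, upward-closed family of item sets. We write $\mathrm{opt}(Q)$ for the least cost of satisfying all demands in $Q$.

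**Robust and max-min problems.** A *scenario* is a set of at most $k$ demands; requiring exactly $k$ changes nothing, by monotonicity. Fix an optimal robust solution. Let $\Phi^*$ denote both its first stage and the cost of that stage. Let $T^*$ be its largest second-stage cost before inflation, so that $\mathsf{Opt}=\Phi^*+\lambda T^*$. We assume $\mathsf{Opt}>0$, since otherwise the free items satisfy every demand. The max-min problem is to find a scenario $Q$ maximizing $\mathrm{opt}(Q)$.

**Offline tools.** For multicut and the Steiner problems we use two classical results, both also used in [GNR09]. Let $S$ be a set of vertex pairs in an undirected graph. A *fractional forest* for $S$ is a nonnegative edge vector $z$ that puts total weight at least 1 on every cut separating a pair of $S$.

- **(F)** [AKR95, GW95] Given edge lengths $x\ge0$, one can find in polynomial time a forest connecting every pair of $S$ whose length is at most $2\sum_ex_ez_e$ for every fractional forest $z$.
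- **(M)** [GVY96] One can find in polynomial time a multicut for $S$ of cost at most $\gamma Y$. Here $\gamma=O(\log n)$, and $Y$ is the maximum total value of a multicommodity flow between the pairs of $S$ under capacities $c$.

### 2.1 What We Need from a Threshold Algorithm

**Definition 2.1.** A *threshold algorithm* takes $\tau\ge0$ and outputs a set of items $\Phi_\tau$ with Property A. It is *$(\alpha,\beta)$-bounded* if it also has Property B.

- **A.** For each demand, it finds items of cost at most $\tau$ that satisfy the demand together with $\Phi_\tau$.
- **B.** Let $K\ge1$ be an integer, let $T>0$, and let $\tau=\beta T/K$. If $\mathrm{opt}(Q)\le T$ whenever $|Q|\le K$, then $c(\Phi_\tau)\le\alpha T$.

Each of our algorithms uses $\tau$ only in tests "$x\le\tau$", where $x$ comes from a known list of polynomial size. Rounding $\tau$ down to this list, with 0 included, does not change the output. By trying the whole list and using Property A, we obtain a robust solution of cost at most
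$$\mathsf{Alg}:=\min_{\tau\ge0}\big(c(\Phi_\tau)+\lambda k\tau\big).\tag{1}$$

Property B concerns only one stage. The next lemma shows that this is enough, and it replaces both Gomory–Hu arguments of [GNR09].

**Lemma 2.2.** *For an $(\alpha,\beta)$-bounded algorithm, $\mathsf{Alg}\le(\alpha+\beta+\alpha/\lambda)\,\mathsf{Opt}$.*

**Proof.** Put $t=\lceil\lambda\rceil$, $K=tk$ and $T=(t/\lambda)\mathsf{Opt}$. Any set of at most $K$ demands splits into $t$ scenarios, so it can be satisfied at cost at most $\Phi^*+tT^*\le T$. For $\tau=\beta T/K$, Property B gives $c(\Phi_\tau)\le\alpha(1+1/\lambda)\mathsf{Opt}$, while $\lambda k\tau=\beta\,\mathsf{Opt}$. ∎

### 2.2 Witnesses for $k$-Max-Min Problems

A threshold algorithm *has $(\alpha,\beta)$-witnesses* if the following holds for all $T>0$ and $\tau=\beta T/k$: whenever $c(\Phi_\tau)>\alpha T$, we can find in polynomial time a scenario $Q$ with $\mathrm{opt}(Q)>T$.

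**Lemma 2.3.** *Such an algorithm gives an $(\alpha+\beta+\epsilon)$-approximation for the $k$-max-min problem, for every $\epsilon>0$.*

**Proof.** Compute (1) with $\lambda=1$. By Property A, every scenario costs at most $\mathsf{Alg}$. Put $T=\mathsf{Alg}/(\alpha+\beta+\epsilon)$ and $\tau=\beta T/k$. Then $c(\Phi_\tau)\ge\mathsf{Alg}-\beta T>\alpha T$, so we can find a scenario that costs more than $T$. ∎

## 3 $k$-Robust Set Cover

The demands are $n$ elements, and the items are $m\ge2$ sets.

> **Algorithm 1.** Let $S$ consist of the elements that lie in no set of cost at most $\tau$. Output the greedy cover $\Phi_\tau$ of $S$.

Property A is immediate. The next theorem is Property B with an extra family $\Psi$, which lets us apply it directly to the optimal robust solution.

**Theorem 3.1 (Property B for set cover).** *Let $\Psi$ be a family of sets, and let $T\ge0$. Suppose that any $K$ or fewer elements can be covered by $\Psi$ together with sets of total cost at most $T$. Then for $\tau=(\lg m)T/K$,*
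$$c(\Phi_\tau)\le H_n\,\big(c(\Psi)+2T\big).$$

**Proof.** Call a nonempty family *cheap* if it costs at most $T$ and each of its sets meets $S$. Every set meeting $S$ costs more than $\tau$, so a cheap family has at most $h=\lfloor K/\lg m\rfloor$ sets. It can be written as a list of exactly $h$ sets, with repetitions. Hence there are at most $m^h\le2^K$ cheap families.

Consider a step of the greedy algorithm, with $R\subseteq S$ still uncovered. The algorithm picks a set $A$ minimizing $c(A)/|A\cap R|$; call this minimum $\rho$. Then any family covering $a$ elements of $R$ costs at least $\rho a$. In particular, if $R'$ is the part of $R$ missed by $\Psi$, then
$$\rho\,|R\setminus R'|\le c(\Psi).$$

Suppose $R'$ is nonempty. Each of the $|R'|^K$ ordered $K$-tuples from $R'$ is covered by a cheap family, and a family covering $a$ elements of $R'$ covers $a^K$ tuples. So some cheap family has $2^Ka^K\ge|R'|^K$, that is, $a\ge|R'|/2$. Therefore
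$$\rho\,|R'|\le2T,$$
which also holds if $R'$ is empty.

Adding the two bounds gives $\rho\le(c(\Psi)+2T)/|R|$. The step pays $\rho$ for each element it newly covers. When the $j$-th element from the end is covered, we have $|R|\ge j$. Summing over $j$ proves the theorem. ∎

**Theorem 3.2.** *There is a $(2H_n+\lg m)$-approximation for $k$-robust set cover.*

**Proof.** Take $\Psi=\Phi^*$, $K=k$ and $T=T^*$. By (1),
$$\mathsf{Alg}\le H_n(\Phi^*+2T^*)+(\lg m)\lambda T^*\le(2H_n+\lg m)\,\mathsf{Opt}.\qquad∎$$

For comparison, [GNR09] bounds the first stage by $H_n(\Phi^*+12T^*)$ and the second by $(36\ln m)\lambda T^*$.

**The $k$-max-min set cover problem.** Let $\beta=\lg m$ and $\tau=\beta T/k$, and suppose $c(\Phi_\tau)>4H_nT$. Then some greedy step has $\rho|R|>4T$, so each cheap family covers less than a quarter of that $R$. Draw $k$ independent uniform elements of $R$. They have a cover of cost at most $T$ with probability at most $2^k4^{-k}=2^{-k}$. If $k\le\beta$, there are no cheap families at all. So the sample is a witness with probability at least $1-1/m$, and Lemma 2.3 gives the ratio $4H_n+\lg m+\epsilon=O(\log m+\log n)$. (For this problem, "the same ratio" in Theorem 1.1 is meant up to this constant factor.)

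**Remark (set-dependent inflation).** Suppose sets have first-stage costs $b$ and unrelated second-stage costs $c$. We may assume $b\le c$, because any purchase can be postponed. Define $S$ using $c$, and run the greedy algorithm using $b$. The count of cheap families involves only $c$, and a cheap family also has $b$-cost at most $T$. The same proof gives $b(\Phi_\tau)\le H_n(b(\Phi^*)+2T^*)$, and the second stage costs at most $k\tau=(\lg m)T^*$. So Theorem 3.2 holds in this model too.

## 4 $k$-Robust Minimum Cut

The items are the edges of an undirected graph, and each demand is a terminal to be separated from a root $r$. For a vertex set $X$, let $d(X)$ be the cost of the edges leaving $X$.

> **Algorithm 2.** Let $S$ consist of the terminals whose minimum cut from $r$ costs more than $\tau$. Output a minimum cut $\Phi_\tau$ between $S$ and $r$.

Property A is again immediate.

**Theorem 4.1 (Property B for minimum cut).** *Algorithm 2 is $(1,2)$-bounded.*

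The plan is to take a minimal set of terminals that costs more than $T$, and to show that it is small. We use one inequality, whose proof comes afterwards.

**Lemma 4.2 (Uncrossing).** *Let $(X_v)_{v\in Q}$ be $q\ge2$ vertex sets. For each vertex $u$, let $M(u)=\{v\in Q:u\notin X_v\}$. Define*
$$Z_v=\{u:M(u)=\{v\}\},\qquad L_j=\{u:|M(u)|\le j\}.$$
*Then*
$$\sum_{v\in Q}d(Z_v)+\sum_{j=2}^{q-1}d(L_j)\le\sum_{v\in Q}d(X_v).$$

**Proof of Theorem 4.1.** Let $\tau=2T/K$, and suppose $c(\Phi_\tau)=\mathrm{opt}(S)>T$. Take an inclusion-minimal $Q\subseteq S$ with $\mathrm{opt}(Q)>T$, and put $q=|Q|$. It suffices to show that $q\le K$, so assume $q\ge2$.

By minimality, each $v\in Q$ has a set $X_v\supseteq Q\setminus\{v\}$ with $r\notin X_v$ and $d(X_v)\le T$. Since $\mathrm{opt}(Q)>T$, we have $v\notin X_v$. Thus $M(v)=\{v\}$ for $v\in Q$, and $M(r)=Q$.

It follows that $Z_v$ separates $v$ from $r$, so $d(Z_v)>\tau$. Likewise $L_j$ separates $Q$ from $r$ for $2\le j\le q-1$, so $d(L_j)>T$. Lemma 4.2 now gives
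$$q\tau+(q-2)T<qT,$$
and hence $q<2T/\tau=K$. ∎

Lemma 2.2 turns this into the ratio $3+1/\lambda$.

**Theorem 4.3.** *There is a 4-approximation for $k$-robust minimum cut.*

**Proof of Lemma 4.2.** Fix an edge $uw$, with $a=|M(u)|\le b=|M(w)|$. The right side counts it $|M(u)\triangle M(w)|$ times.

If $b\le1$, the edge crosses no $L_j$ with $j\ge2$. It crosses $Z_v$ exactly when $v\in M(u)\triangle M(w)$, so the two sides count it equally often.

If $b\ge2$, the edge crosses one set $Z_v$ when $a=1$, and none otherwise. Among the sets $L_j$ in the sum, it crosses those with $\max(a,2)\le j<b$. So the left side counts it at most $b-a\le|M(u)\triangle M(w)|$ times. ∎

**The $k$-max-min minimum cut problem.** The set $Q$ can be found by deleting terminals from $S$ for as long as the minimum cut stays above $T$. This gives $(1,2)$-witnesses and a deterministic $(3+\epsilon)$-approximation. As [GNR09] notes, submodular maximization gives a better constant for this particular problem.

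## 5 $k$-Robust Multicut

Each demand is now a pair $(s_i,t_i)$ to be separated in an undirected graph $G$.

> **Algorithm 3.** Let $S$ consist of the pairs whose minimum cut costs more than $\tau$. Output the multicut $\Phi_\tau$ for $S$ given by (M).

Property A holds as before.

**Theorem 5.1 (Property B for multicut).** *Algorithm 3 is $(8\gamma,\beta)$-bounded for $\beta=12\lg n$.*

We would like to count cheap solutions as in Section 3, but a cheap multicut may have many edges. Instead we find one forest that typical cheap multicuts meet in only a few edges. Let $\tau=\beta T/K$. Fix a maximum multicommodity flow for $S$, sending $y_i$ for pair $i$ and $Y$ in total.

**Lemma 5.2.** *Suppose $Y>8T$. Draw $K$ pairs independently, choosing pair $i$ with probability $y_i/Y$. The probability $p$ that they have a multicut of cost at most $T$ is at most $2^{-K}$.*

Under the hypothesis of Property B we would have $p=1$. Hence $Y\le8T$, and (M) proves Theorem 5.1. Lemma 2.2 then gives the following.

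**Theorem 5.3.** *There is an $O(\log n)$-approximation for $k$-robust multicut.*

**Proof of Lemma 5.2.** Assume $p>0$. For each sample that has a multicut of cost at most $T$, fix one such multicut $F$.

*Choosing the forest.* Condition on the event that $F$ exists, and let $x_e=\Pr[e\in F]$. Then $\sum_ec_ex_e\le T$. By the definition of $S$, the vector $c/\tau$ is a fractional forest for $S$. So (F) gives a forest $R$ that connects all pairs of $S$ and satisfies
$$\mathbb E\,|F\cap R|=\sum_{e\in R}x_e\le 2T/\tau=2K/\beta.$$
Put $h=\lfloor4K/\beta\rfloor$. Call an edge set *cheap* if it costs at most $T$ and contains between 1 and $h$ edges of $R$. The multicut $F$ always meets $R$, because it separates a pair of $S$. By Markov's inequality, $F$ is cheap with conditional probability at least $1/2$. Thus, without conditioning, the sample is separated by a cheap set with probability at least $p/2$.

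*Counting.* For a cheap set $F$, let $P(F)\subseteq S$ be the pairs it separates. List the edges of $F\cap R$, repeating some to reach length $h$. For both ends of each listed edge, record the component of $G-F$ containing that end, named by its smallest vertex. There are at most $n^{3h}\le2^K$ such records.

The record determines $P(F)$. Indeed, a pair whose path in $R$ avoids $F$ is not separated. Otherwise, walk along the path from $s_i$, and also from $t_i$, stopping just before the first edge of $F$. The two stopping points lie in the components of $s_i$ and $t_i$, and the record says whether these components differ. So there are at most $2^K$ sets $P(F)$.

*The union bound.* All flow between the pairs of $P(F)$ crosses $F$, so $\sum_{i\in P(F)}y_i\le T<Y/8$. The sample therefore lies in a given $P(F)$ with probability at most $8^{-K}$. Hence $p/2\le2^K8^{-K}$, which gives $p\le2^{-K}$. ∎

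**The $k$-max-min multicut problem.** If $c(\Phi_\tau)>8\gamma T$, then $Y>8T$. The sample of Lemma 5.2, with $K=k$, then fails to be a witness with probability at most $2^{-k}$. It never fails when $k\le\beta$, since each pair of $S$ then costs more than $\tau\ge T$. So Lemma 2.3 gives an $O(\log n)$-approximation with probability at least $1-n^{-12}$.

## 6 $k$-Robust Steiner Forest

Each demand is a pair to be connected, and distances are shortest-path distances under $c$. The construction is a variant of the one in [GNR09], with the auxiliary graph from their analysis moved into the algorithm.

> **Algorithm 4.** Maintain a set $W$ of centers and a graph $J$ on $W$, both initially empty. Scan the pairs $(s,t)$ at distance more than $\tau$, in any order.
>
> 1. For $v=s$ and then $v=t$, let $\pi(v)$ be a center within distance $\tau/2$ of $v$. If there is none, add $v$ to $W$ and put $\pi(v)=v$.
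> 2. If $\pi(s)$ and $\pi(t)$ lie in different components of $J$, join them in $J$ and *keep* the pair.
>
> Let $\Phi_\tau$ be the forest given by (F) for the kept pairs, together with a shortest $v$–$\pi(v)$ path for each end $v$ of a kept pair.

The set $\Phi_\tau$ connects the ends of every edge of $J$, so it connects $\pi(s)$ to $\pi(t)$ for every scanned pair. Such a pair needs only two more paths, each of length at most $\tau/2$. An unscanned pair needs one path of length at most $\tau$. This proves Property A.

We use the standard *ball bound*. Suppose $j\ge1$ vertices are pairwise more than $2\ell$ apart, and each must be connected to a vertex more than $2\ell$ away. Then every solution, even a fractional one, costs more than $j\ell$. The reason is that balls of radius slightly above $\ell$ around these vertices are disjoint, and the solution must cross each ball at every smaller radius.

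**Theorem 6.1 (Property B for Steiner forest).** *Algorithm 4 is $(4,4)$-bounded.*

**Proof.** Let $\tau=4T/K$. Centers are pairwise more than $\tau/2$ apart. If there were $K$ centers, the at most $K$ pairs that created them would cost more than $K\tau/4=T$, by the ball bound. So $|W|<K$.

Let $P$ be the set of kept pairs. Since $J$ is a forest, $|P|\le|W|<K$, and so $\mathrm{opt}(P)\le T$. Every scanned pair has $\pi(s)\ne\pi(t)$, and a new center is isolated in $J$. Hence every pair that creates a center is kept. So at most $2|P|-|W|<K$ ends of kept pairs need a path, and
$$c(\Phi_\tau)\le2\,\mathrm{opt}(P)+K\tau/2\le4T.\qquad∎$$

**Theorem 6.2.** *There is a 9-approximation for $k$-robust Steiner forest.*

**Proof.** If $\lambda\ge4$, Lemma 2.2 gives the ratio $8+4/\lambda\le9$. Otherwise, buy nothing today and use (F) tomorrow, at cost at most $2\lambda(\Phi^*+T^*)\le8\,\mathsf{Opt}$. ∎

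**The $k$-max-min Steiner forest problem.** Suppose $c(\Phi_\tau)>4T$ for $\tau=4T/k$. If $|W|\ge k$, the pairs that created $k$ of the centers form a witness. Otherwise $P$ is a witness, because $c(\Phi_\tau)\le2\,\mathrm{opt}(P)+2T$. The ratio is $8+\epsilon$.

## 7 Final Remarks

Our counting arguments use the fact that second-stage solutions are integral, as they are in all the problems above. Dual rounding has two advantages that counting lacks: it applies when scenarios are covered only fractionally, and it attaches an LP certificate to the max-min scenario it finds.

The idea of Lemma 2.2 also applies to the multistage model of [GNV13]. There, day $j\ge1$ reveals a set $A_j$ of $k_j$ demands, with $k_1\ge k_2\ge\cdots$. Prices on day $j$ are multiplied by $\lambda_j\ge1$, and $\bigcap_jA_j$ must be satisfied in the end. That paper conjectures constant ratios for minimum cut, Steiner tree and Steiner forest, using purchases on only two days.

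To obtain them, round each $k_j$ down to a power of two $\kappa_j$, and round $\min_j\lambda_j\kappa_j$ down to a power of two $K$. Take any list of $K$ demands. For each $j$, divide it into $N_j=\max(1,K/\kappa_j)\le\lambda_j$ equal consecutive blocks, and pad each block to $k_j$ demands. These partitions are nested. Run the optimal strategy along every chain of blocks. The union of its purchases satisfies the whole list. Its cost before inflation is at most $\sum_jN_j\,\mathbb E[C_j]\le\mathsf{Opt}$, where $C_j$ is the uninflated cost on day $j$ along a uniformly random chain, and $N_0=1$.

Now buy $\Phi_\tau$ on day 0, with $\tau=\beta\,\mathsf{Opt}/K$. On the day $j$ minimizing $\lambda_jk_j$, satisfy all of $A_j$. This minimum is below $4K$, so Properties A and B bound the total by $(\alpha+4\beta)\mathsf{Opt}$. A threshold at least this good is found as in (1). Theorems 4.1 and 6.1 thus give the conjectured constant ratios, with rooted Steiner tree as a special case of Steiner forest.

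## Appendix A: $k$-Robust Steiner Tree

In the rooted version, the arriving terminals must be connected to a root $r$. In the unrooted version they must be connected to each other; there we assume $k\ge2$ and let $r$ be any terminal. The argument below is that of [GNR09], run at the threshold suggested by Lemma 2.2.

> **Algorithm 5.** Start with $W=\{r\}$. While some terminal is at distance more than $\tau$ from $W$, add it to $W$. Output the tree $\Phi_\tau$ on $W$ given by (F).

Each terminal can be joined to $\Phi_\tau$ at cost at most $\tau$, so (1) applies in both versions. Let $w$ be the number of terminals in $W$, not counting $r$ in the rooted version.

**Theorem A.1.** *There is a 4-approximation for rooted and for unrooted $k$-robust Steiner tree.*

**Proof.** Take $\tau=2\,\mathsf{Opt}/(\lambda k)$. By (1) and (F), it suffices to connect $W$ fractionally at cost at most $\mathsf{Opt}$. If $w\le k$, the optimal solution for a single scenario does this.

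Otherwise, arrange the $w$ terminals in a cycle, and consider the $w$ scenarios formed by $k$ consecutive terminals. Every cut that splits $W$ must be crossed in at least $k$ of these scenarios. In the rooted version, take the scenarios containing a fixed terminal on the side away from $r$. In the unrooted version, the cut splits two adjacent pairs of the cycle. Each pair lies in $k-1$ scenarios, and these two collections of scenarios differ.

So $\Phi^*$, plus $1/k$ times the sum of the $w$ optimal augmentations, connects $W$ fractionally. Its cost $C$ satisfies
$$\frac{w}{\lambda k}\,\mathsf{Opt}=\frac{w\tau}{2}<C\le\Phi^*+\frac wk\,T^*,$$
where the strict inequality is the ball bound. Since $\mathsf{Opt}=\Phi^*+\lambda T^*$, this forces $w/k<\lambda$. Hence $C\le\mathsf{Opt}$. ∎

**The $k$-max-min Steiner tree problem.** Suppose $c(\Phi_\tau)>2T$ for $\tau=2T/k$. If $w\ge k$, any $k$ of the $w$ terminals form a witness, by the ball bound. Otherwise all $w$ of them do, by (F). Lemma 2.3 gives the ratio $4+\epsilon$, which matches Theorem A.1 up to the arbitrarily small $\epsilon$.
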